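\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{axiom}{Axiom}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Quantum characteristic classes from the Seidel representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a closed monotone symplectic manifold $M^{2n}$, Savelyev extended the Seidel representation to a graded ring homomorphism $H_*(\Omega\Ham(M,\omega);\Q)\to QH_{*+2n}(M)$. We give a proof that needs no gluing theorem in families. A family of Hamiltonian loops of $M$ parametrized by a torus $T^k$ determines a single Hamiltonian loop of $T^{2k}\times M$, and the ordinary Seidel element of this loop is the total quantum characteristic class of the family. Since tori span the rational homology of a topological group, the Whitney sum formula and the homomorphism property follow.
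\end{abstract}

\maketitle

\section{Introduction}

Counts of holomorphic sections of Hamiltonian fibrations over $S^2$ are one of the few general tools for studying the topology of the Hamiltonian group. Seidel \cite{Se} used them to study its fundamental group, and Savelyev \cite{Sa} reached the higher homology of its loop space by counting sections in families. We show that the product law in the second theory is a consequence of the product law in the first.

Throughout, $(M,\omega)$ is a closed connected symplectic manifold of dimension $2n$. It is \emph{monotone}, by which we mean only that $[\omega]=\lambda c_1$ on $\pi_2(M)$ for some $\lambda>0$. We write $G=\Ham(M,\omega)$. The smooth loops $\R/\Z\to G$ form a group $LG$ under pointwise composition, and the loops based at $\id$ form a subgroup $\Omega G$. Homology and cohomology have rational coefficients. Parameter spaces $B,B'$ are closed, connected, oriented manifolds. We approximate continuous families and homotopies by smooth ones without comment.

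\subsection{The Seidel representation}
Our starting point is the following classical result.

\begin{theorem}[Seidel]\label{seidel}
Let $N$ be a closed connected monotone symplectic manifold. The count of holomorphic sections (Definition~\ref{def} for $N$, with $B$ a point) is a group homomorphism
\[
S\colon \pi_1(\Ham(N))\to QH_{\dim N}(N)^\times .
\]
\end{theorem}

This is \cite[Corollary 3]{Se}. For the rational coefficients and the normalization used here see \cite{LMP}, \cite[Section 11.4]{MS} and \cite[Section 2]{MT}. It is a statement about individual loops, and we use only the statement.

\subsection{Quantum characteristic classes}
A smooth map $f\colon B\to LG$ gives a family of Hamiltonian fibrations over $S^2$. Counting their sections defines the \emph{total quantum characteristic class}
\[
c^q(f)=\sum_k c^q_k(f),\qquad c^q_k(f)\in H^k(B)\otimes QH_{2n+k}(M).
\]
We recall the construction in Section~\ref{s:def}.

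\begin{theorem}[{Savelyev \cite[Theorem 1.6]{Sa}}]\label{axioms}
The class $c^q(f)$ depends only on the homotopy class of $f$ and satisfies the following three axioms.
\end{theorem}

\begin{axiom}[Partial normalization]\label{A1}
$c^q_0(f)=S([f(b)])$ for any $b\in B$. If $f$ is constant, then $c^q_k(f)=0$ for $k>0$.
\end{axiom}

\begin{axiom}[Functoriality]\label{A2}
$c^q(f\circ h)=h^*c^q(f)$ for every smooth $h\colon B'\to B$.
\end{axiom}

\begin{axiom}[Whitney sum formula]\label{A3}
$c^q(fg)=c^q(f)\cup c^q(g)$ for $f,g\colon B\to LG$. Here $fg$ is the pointwise product, and $\cup$ combines the cup product of $B$ with the quantum product of $M$.
\end{axiom}

\subsection{Generalized Seidel representation}
The main theorem is the following.

\begin{theorem}[{Savelyev \cite[Theorem 1.9]{Sa}}]\label{main}
The formula $\Psi(f_*a)=\langle c^q(f),a\rangle$, for $f\colon B\to\Omega G$ and $a\in H_*(B)$, defines a graded ring homomorphism
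\[
\Psi\colon H_*(\Omega G;\Q)\to QH_{*+2n}(M)
\]
from the Pontryagin ring to the quantum homology ring. In degree zero it is the linear extension of $S$. The same holds with $LG$ in place of $\Omega G$.
\end{theorem}

The substance of both theorems is Axiom~\ref{A3}, and the idea of our proof is short. Let $H_\theta(b,x)$ be the normalized Hamiltonian generating a family $f$ of based loops, with $b\in T^k$. Regard the same function as a Hamiltonian on $T^k\times T^k\times M$, where the second torus carries the momenta conjugate to $b$. Its flow is again a loop $\hat f$, and
\[
\widehat{fg}=\hat f\hat g,\qquad S(\hat f)=c^q(f)\quad\text{in}\quad QH(T^{2k}\times M)=H^*(T^{2k})\otimes QH(M).
\]
So Theorem~\ref{seidel} gives Axiom~\ref{A3} over tori. Tori suffice by the Milnor--Moore theorem.

\begin{remark}
The proof in \cite[Section 4]{Sa} reruns the gluing argument of \cite{MS} in families. This yields a splitting formula for parametric Gromov--Witten invariants of fiber sums, which is then applied to two-point and three-point invariants. None of these steps is needed here. The analysis in families is reduced to the transversality and compactness required to define $c^q$. No result of \cite{Sa} is used. We do not revisit the $S^1$--equivariant classes or the applications to Hofer geometry given there.
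\end{remark}

\begin{remark}
Gonz\'alez, Mak and Pomerleano \cite{GMP} prove equivariant versions of Theorem~\ref{main} for actions of compact groups, using parametrized moduli spaces. Closest in spirit to our argument is that of Chow \cite[Section 3.3]{C2}. For flag varieties and loops in the compact group acting on them, he reduces the product law to that of equivariant Seidel elements by virtual localization. That reduction depends on a torus action, which a general family in $\Omega G$ does not have.

Our ingredients also have precedents. Adjoining momenta to parameters is a classical device, familiar from Lagrangian suspension \cite{P}. Lalonde and McDuff \cite{LM} study Hamiltonian bundles by absorbing part of the base into the fiber. Parametric invariants are developed in \cite{LO}, and their relation to invariants of the total space appears in \cite{Hy}. The Milnor--Moore theorem is used in \cite{Sa} to show that $\Psi$ is defined on homology. I have not found the identity $S(\hat f)=c^q(f)$, or this deduction of Theorem~\ref{main}, in the literature.
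\end{remark}

\section{Preliminaries and setup}

\subsection{Quantum homology}
Let $\Lambda^{\mathrm{univ}}$ consist of the sums $\sum_{\kappa\in\R}r_\kappa t^\kappa$, $r_\kappa\in\Q$, with finitely many nonzero terms above any given $\kappa$. Put $\Lambda=\Lambda^{\mathrm{univ}}[q,q^{-1}]$ with $\deg q=2$, and $QH_*(M)=H_*(M)\otimes\Lambda$. In the quantum product $*$, spheres in class $A$ have weight $q^{-c_1(A)}t^{-\omega(A)}$. By Poincar\'e duality we also write $QH(M)=H^*(M)\otimes\Lambda$, so that
\[
H^*(B\times M)\otimes\Lambda=H^*(B)\otimes QH(M).
\]
We use Koszul signs throughout:
\begin{equation}\label{signs}
\begin{aligned}
(\xi\otimes e)\cup(\xi'\otimes e')&=(-1)^{|e||\xi'|}\,\xi\xi'\otimes(e*e'),\\
\langle\xi\times\xi',a\times a'\rangle&=(-1)^{|\xi'||a|}\langle\xi,a\rangle\langle\xi',a'\rangle .
\end{aligned}
\end{equation}
The pairing in Theorem~\ref{main} is $\langle\xi\otimes e,a\rangle=\langle\xi,a\rangle e$.

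Let $W$ be a torus with a constant symplectic form. Then $W\times M$ is monotone, and there is an equality of rings
\begin{equation}\label{kunneth}
QH(W\times M)=H^*(W)\otimes QH(M).
\end{equation}
This is the K\"unneth formula \cite[Section 11.1]{MS}. Indeed, for a product almost complex structure every holomorphic sphere is constant in $W$, so each moduli space is $W$ times the corresponding moduli space of $M$.

\subsection{The fibration of a family of loops}
For $f\colon B\to LG$, let $H_\theta(b,\cdot)$ be the Hamiltonian generating the loop $\theta\mapsto f_{b,\theta}$. Our conventions are $\omega(X_H,\cdot)=dH$ and $\int_MH_\theta(b,\cdot)\,\omega^n=0$. Take two unit disks $D_0,D_\infty$ with coordinate $z=re^{2\pi i\theta}$, and set
\[
P_f=(B\times D_0\times M)\cup(B\times D_\infty\times M),\qquad
(b,e^{2\pi i\theta},x)_0\sim(b,e^{2\pi i\theta},f_{b,\theta}(x))_\infty .
\]
The disks form a sphere $S^2$, oriented by $D_0$. There are projections $p\colon P_f\to B$ and $\pi\colon P_f\to S^2$. We write $X_b=p^{-1}(b)$, and identify the fiber of $\pi$ over the center $0\in D_0$ with $B\times M$.

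Fix a function $\eta(r)$ equal to $0$ near $r=0$ and to $1$ near $r=1$. The coupling form of $X_b$ is $\omega$ over $D_0$ and $\omega+d(\eta H_\theta)\wedge d\theta$ over $D_\infty$. A section $u=(u_0,u_\infty)$ of $X_b\to S^2$ has a vertical Chern number $m(u)$ and a coupling number
\begin{equation}\label{coupling}
\mathcal C(u)=\int_{D}u_0^*\omega-\int_{D}u_\infty^*\omega-\int_0^1H_\theta\big(b,u_\infty(e^{2\pi i\theta})\big)\,d\theta ,
\end{equation}
where $D$ is the standard disk. These are the values on $u$ of the vertical Chern class and the coupling class of $P_f$. Two sections of $X_b$ differ in homology by a sphere in $M$. By monotonicity,
\begin{equation}\label{kappa}
\mathcal C(u)=\lambda m(u)+\kappa
\end{equation}
for a constant $\kappa$ depending only on the component of $LG$ that contains $f(B)$.

\subsection{Almost complex structures}
A smooth family $J=\{J_b\}$ of almost complex structures on the $X_b$ is \emph{fibered} if $\pi\colon X_b\to S^2$ is holomorphic and $\omega$ tames $J_b$ on its fibers. Fibered families form a nonempty contractible space. We use Thurston's argument \cite{T} in the following form.

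\begin{lemma}\label{tame}
Let $\rho\colon(E,J)\to(Z,I)$ be a holomorphic map of compact almost complex manifolds. Suppose that a $2$--form $\sigma$ tames $I$, and that a $2$--form $\tau$ tames $J$ on $\ker d\rho$. Then $R\rho^*\sigma+\tau$ tames $J$ for all large $R$, uniformly in compact families of such data.
\end{lemma}

\begin{proof}
On the compact unit tangent bundle, the function $\rho^*\sigma(v,Jv)$ is nonnegative. It vanishes only on $\ker d\rho$, where $\tau(v,Jv)>0$.
\end{proof}

\section{Definition of QC classes}\label{s:def}

This section contains the usual construction of the section count; compare \cite[Section 3]{Sa} and \cite[Section 2.2]{C1}. It applies to any monotone manifold in place of $M$.

Let $J$ be fibered. A \emph{chain} of length $\ell\ge0$ is a tuple $(b,u,v_1,\dots,v_\ell)$ with the following properties.
\begin{itemize}
\item $u$ is a $J_b$--holomorphic section of $X_b$.
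\item The $v_i$ are simple $J_b$--holomorphic spheres in the fiber of $X_b$ over $0$, with distinct images. Each is taken up to reparametrizations fixing $0$ and $\infty$.
\item $v_1(0)=u(0)$ and $v_{i+1}(0)=v_i(\infty)$.
\end{itemize}
The \emph{Chern number} of the chain is $m(u)+\sum c_1(v_i)$. Its \emph{end} is the point $(b,v_\ell(\infty))\in B\times M$, or $(b,u(0))$ if $\ell=0$.

Call $J$ \emph{regular} if the linearized Cauchy--Riemann operator is onto at every chain. The operator acts on variations of $b$ and of the components that preserve the incidence conditions. Generic $J$ are regular, by the transversality theory for sections and simple stable maps \cite[Chapters 6 and 8]{MS}. The universal linearization is already onto for fixed $b$, so the extra variable changes only the index in the Sard--Smale argument. For the same reason, regular families over the two ends of $B\times[0,1]$ extend to a regular family over all of it.

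For regular $J$, the chains of length $\ell$ and Chern number $m$ form a manifold $\mathcal M_{m,\ell}$ with
\begin{equation}\label{dim}
\dim\mathcal M_{m,\ell}=\dim B+2n+2m-2\ell .
\end{equation}
It is oriented by the orientation of $B$ and the standard orientation of the determinant line. Let $\ev_m\colon\mathcal M_{m,0}\to B\times M$ be the end map.

\begin{proposition}\label{count}
The map $\ev_m$ is a pseudocycle. Its Poincar\'e dual $\beta_m(f)\in H^{-2m}(B\times M)$ is independent of $J$ and depends only on the homotopy class of $f$. For $h\colon B'\to B$ we have $\beta_m(f\circ h)=(h\times\id)^*\beta_m(f)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{tame}, the coupling form plus a large area form of $S^2$ tames every $J_b$. By \eqref{kappa}, the sections in $\mathcal M_{m,0}$ have bounded area. So a sequence with no convergent subsequence has a Gromov limit consisting of a section $u'$ and at least one bubble in a fiber of $\pi$. By monotonicity every bubble has $c_1\ge1$.

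The limit of the ends is either $u'(0)$ or is joined to $u'(0)$ by bubbles in the fiber over $0$. Replace these bubbles by their underlying simple spheres, and keep a shortest sequence of them joining the two points. This exhibits the limit as the end of a chain of Chern number $m'\le m$, with $m'<m$ if its length is $0$. By \eqref{dim}, such chains form manifolds of dimension at most $\dim\mathcal M_{m,0}-2$. Thus $\ev_m$ is a pseudocycle, and so represents a homology class \cite{Z}. The same argument over $B\times[0,1]$ gives a bordism of pseudocycles for a change of $J$ or a homotopy of $f$.

For the last claim, homotope $h$ to be transverse to the countably many projections $\mathcal M_{m,\ell}\to B$. The operator for $h^*J$ is the operator for $J$ with the variation of $b$ restricted to come from $B'$. The kernel of the latter projects onto a subspace of $T_bB$ transverse to $dh$, so the former is still onto. Hence $h^*J$ is regular, with moduli spaces $B'\times_B\mathcal M_{m,\ell}$. Its end map is the transverse pullback of $\ev_m$ by $h\times\id$, and so represents the pulled back class.
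\end{proof}

\begin{definition}\label{def}
With $\kappa$ as in \eqref{kappa}, set
\[
c^q(f)=\sum_m\beta_m(f)\otimes q^{-m}t^{-\lambda m-\kappa}\ \in\ H^*(B)\otimes QH(M).
\]
\end{definition}

The sum is finite, and a section $u$ has weight $q^{-m(u)}t^{-\mathcal C(u)}$. The component of $\beta_m(f)$ in $H^k(B)\otimes H^{-2m-k}(M)$ contributes to $c^q_k(f)$ in quantum homological degree $(2n+2m+k)-2m=2n+k$.

\begin{remark}
This is the class $c^q(P_f)$ of \cite{Sa}, up to the orientation conventions left implicit there. That paper uses generic fibered families preserving a Hamiltonian connection. It counts curves in section classes, with the same weights, whose marked point lies over $0$. Such a curve has a unique parametrization as a section and meets the fiber over $0$ once, transversely. So its count is our $\ev_m$, and the map $\Psi$ of Theorem~\ref{main} is Savelyev's map.
\end{remark}

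\section{Verification of axioms}

\subsection{Verification of Axioms \ref{A1} and \ref{A2}}
Homotopy invariance and Axiom~\ref{A2} are contained in Proposition~\ref{count}. When $B$ is a point, $c^q$ is the Seidel element by definition. Axiom~\ref{A1} is therefore Axiom~\ref{A2} for the maps $\mathrm{pt}\to B$ and $B\to\mathrm{pt}$.

\subsection{Proof of Theorem \ref{main} assuming Axiom \ref{A3}}
We first pass from families to homology classes.

\begin{lemma}\label{natural}
Let $\Gamma$ be $\Omega G$, $LG$ or $\Omega G\times\Omega G$. Suppose that to each smooth $f\colon B\to\Gamma$ is assigned a class $d(f)\in H^*(B)\otimes QH(M)$, which is homotopy invariant and satisfies $d(f\circ h)=h^*d(f)$.
\begin{enumerate}
\item There is a unique linear map $\delta\colon H_*(\Gamma)\to QH(M)$ with $\delta(f_*a)=\langle d(f),a\rangle$ for all $f$ and $a$.
\item If $d(f)=0$ whenever $B$ is a torus $T^k$, $k\ge0$, then $d=0$.
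\end{enumerate}
\end{lemma}

\begin{proof}
(1) Work in one path component of $\Gamma$. Every homology class, and every relation among finitely many classes, is carried by a map from a finite connected polyhedron. Such a polyhedron is a retract of a closed connected oriented manifold, namely the double of a regular neighborhood in Euclidean space. So every class has the form $f_*a$. Moreover, if $\sum(f_i)_*a_i=0$, there are maps $F\colon B\to\Gamma$ and $h_i$ with $f_i\simeq F\circ h_i$ and $\sum(h_i)_*a_i=0$. Then
\[
\sum\langle d(f_i),a_i\rangle=\Big\langle d(F),\sum(h_i)_*a_i\Big\rangle=0,
\]
so $\delta$ is well defined.

(2) By the Milnor--Moore theorem \cite[Appendix]{MM}, the rational Pontryagin ring of a path connected topological group is generated by spherical classes. A product of spherical classes is the image of the fundamental class of a product of spheres, and a torus maps onto that product with degree one. Translating to the other components, we see that $H_*(\Gamma)$ is spanned by classes $f_*[T^k]$. Thus $\delta=0$, and so $d=0$.
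\end{proof}

By Lemma~\ref{natural}(1), $\Psi$ is well defined. It has the stated degree by the computation after Definition~\ref{def}. By Axiom~\ref{A1} it extends $S$, and in particular it preserves the unit.

Let $f,g$ be families over $B,B'$, and let $a\in H_*(B)$ and $a'\in H_*(B')$. The Pontryagin product $f_*a\cdot g_*a'$ is the image of $a\times a'$ under the family $(f\circ\pr_1)(g\circ\pr_2)$ over $B\times B'$. Axioms~\ref{A2} and~\ref{A3} give
\[
\Psi(f_*a\cdot g_*a')=\big\langle\pr_1^*c^q(f)\cup\pr_2^*c^q(g),\,a\times a'\big\rangle=\Psi(f_*a)*\Psi(g_*a').
\]
The two signs in \eqref{signs} cancel because $c^q(f)$ has even total degree. \qed

\section{The Whitney sum formula}

Let $T=\R^k/\Z^k$ and $W=T\times T$, with coordinates $(b,y)$. Give $W$ the form $\sigma=\sum db_i\wedge dy_i$ and the standard complex structure $I$ tamed by it. Let $\pr\colon W\to T$ be the projection $(b,y)\mapsto b$. For $R>0$ put
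\[
N_R=(W\times M,\ R\sigma+\omega).
\]

\subsection{A torus of loops as a single loop}
Given $f\colon T\to\Omega G$, regard its Hamiltonian $H_\theta(b,x)$ as a function on $N_R$ independent of $y$. It has mean zero on $N_R$. By Hamilton's equations its flow is
\begin{equation}\label{flow}
\begin{aligned}
\hat f_\theta(b,y,x)&=\big(b,\ y+R^{-1}K_\theta(b,x),\ f_{b,\theta}(x)\big),\\
K_\theta(b,x)&=-\int_0^\theta(\partial_bH_s)\big(b,f_{b,s}(x)\big)\,ds\ \in\ \R^k.
\end{aligned}
\end{equation}
Note that $K$ does not depend on $R$.

\begin{lemma}\label{lift}
We have $K_1=0$, so $K_\theta$ is periodic and $\hat f$ is a based loop in $\Ham(N_R)$. Moreover $\widehat{fg}=\hat f\hat g$.
\end{lemma}

\begin{proof}
The map $\hat f_1(b,y,x)=(b,y+R^{-1}K_1(b,x),x)$ is symplectic, so $\sum db_i\wedge dK_{1,i}=0$. The terms involving $dx$ show that $K_1$ is independent of $x$. Its mean over $M$ is zero, because $f_{b,s}$ preserves volume and $\partial_bH_s(b,\cdot)$ has mean zero. Hence $K_1=0$.

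Let $H'$ generate $g$. The path $\hat f\hat g$ is generated by $H_\theta+H'_\theta\circ\hat f_\theta^{-1}$. By \eqref{flow} this function is $H_\theta(b,x)+H'_\theta(b,f_{b,\theta}^{-1}(x))$, which is the normalized Hamiltonian of $fg$.
\end{proof}

\subsection{The Seidel element of $\hat f$}

\begin{proposition}\label{key}
For all sufficiently large $R$, the Seidel element of $\hat f$ in $N_R$ is
\[
S(\hat f)=\pr^*c^q(f)\ \in\ H^*(W)\otimes QH(M).
\]
\end{proposition}

\begin{proof}
Let $P=P_{f\circ\pr}$, with projections $p\colon P\to W$ and $\pi\colon P\to S^2$. Let $\hat X\to S^2$ be the fibration with fiber $N_R$ clutched by $\hat f$. By Axiom~\ref{A2} it suffices to prove $S(\hat f)=c^q(f\circ\pr)$. We show that both sides count the same curves.

\smallskip\noindent\emph{Step 1: the total spaces.}
Define $\Theta\colon\hat X\to P$ to be the identity over $D_\infty$, and
\[
\Theta(b,y,z,x)=\big(b,\ y+R^{-1}\eta(r)K_\theta(b,x),\ z,\ x\big)\quad\text{over }D_0 .
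\]
By \eqref{flow} this respects the two clutching relations. So $\Theta$ is a diffeomorphism over $S^2$, equal to the identity on the fiber over $0$. It carries the symplectic form on the fibers of $\hat X$ to $R\,p^*\sigma+\tau$, where
\[
\tau=\omega\ \text{ over }D_\infty,\qquad
\tau=\omega-\eta(r)\sum db_i\wedge dK_{\theta,i}\ \text{ over }D_0,
\]
and $d$ is taken along $W\times M$. The fiberwise form $\tau$ is independent of $R$, and it restricts to $\omega$ on each copy of $M$.

\smallskip\noindent\emph{Step 2: the almost complex structure.}
Take a regular family $J=\{J_w\}_{w\in W}$ for $f\circ\pr$. Choose a complement $\mathcal H$ to $\ker dp$ in $TP$ with $\mathcal H\subset\ker d\pi$. Define $\hat J$ on $P$ to be $J_w$ on $\ker dp$ and the lift of $I$ on $\mathcal H$. Then both $p$ and $\pi$ are $\hat J$--holomorphic.

Apply Lemma~\ref{tame} to the maps $p\colon\pi^{-1}(z)\to W$, for $z\in S^2$. For large $R$, the form $R\,p^*\sigma+\tau$ tames $\hat J$ on every fiber of $\pi$. Thus, identifying $\hat X$ with $P$ by $\Theta$, the structure $\hat J$ is fibered for the loop $\hat f$.

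\smallskip\noindent\emph{Step 3: the curves.}
Every holomorphic sphere in $W$ is constant. Hence each $\hat J$--chain lies in a single fiber $X_w$, and the chains for $\hat J$ are exactly the chains for the family $J$. They have the same ends in $W\times M$.

The weights of the sections also agree. Along a section in $X_w$, the vertical tangent bundle of $\hat X$ is that of $X_w$ plus the trivial bundle $T_wW$, so $m$ is unchanged. In the coordinates of $\hat X$ the section has constant $b$, so $\sigma$ pulls back to zero on both disks. Since $\hat f$ has the same normalized Hamiltonian as $f$, formula \eqref{coupling} gives the same value of $\mathcal C$.

\smallskip\noindent\emph{Step 4: regularity and orientations.}
Fix a chain in $X_w$, with domain a tree of spheres $\Sigma$. Let $D\colon\mathcal E\to\mathcal F$ be its linearized operator for $\hat J$. Here $\mathcal E$ consists of the sections of $\ker d\pi$ along $\Sigma$ that match at the nodes, and $\mathcal F$ consists of the $(0,1)$--forms on the components with values in that bundle. Since $p$ is holomorphic and $I$ is constant, $dp\circ D=\bar\partial\circ dp$. So $D$ restricts to
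\[
D'\colon\mathcal E'=\{\xi: dp(\xi)\text{ is constant}\}\ \longrightarrow\ \mathcal F'=\{\zeta: dp(\zeta)=0\}.
\]
This is the linearized operator for the family $J$, the constant being the variation of $w$. It is onto because $J$ is regular.

The induced map $\mathcal E/\mathcal E'\to\mathcal F/\mathcal F'$ is $\bar\partial$ on $T_wW$--valued functions on $\Sigma$, modulo constants. As $\Sigma$ is a tree of spheres, this is a complex linear isomorphism. Therefore $D$ is onto and $\ker D=\ker D'$. The orientations agree: deforming $D$ linearly to its complex linear part deforms $D'$ in the same way and leaves the quotient isomorphism fixed, and $W$ has its complex orientation.

\smallskip
Thus $\hat J$ is regular, and the two counts use the same oriented moduli spaces, end maps and weights.
\end{proof}

\subsection{Verification of Axiom \ref{A3}}
First let $f,g\colon T\to\Omega G$, and take $R$ large enough for $f$, $g$ and $fg$. Apply Theorem~\ref{seidel} to $N_R$. Together with Lemma~\ref{lift}, Proposition~\ref{key} and \eqref{kunneth}, it gives
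\[
\pr^*c^q(fg)=S(\hat f\hat g)=S(\hat f)*S(\hat g)=\pr^*\big(c^q(f)\cup c^q(g)\big).
\]
Since $\pr^*$ is injective, Axiom~\ref{A3} holds for based loops over tori. Now apply Lemma~\ref{natural}(2) to $\Gamma=\Omega G\times\Omega G$ and
\[
d(f,g)=c^q(fg)-c^q(f)\cup c^q(g).
\]
We obtain Axiom~\ref{A3} for based loops over every $B$. This completes the proof of Theorem~\ref{main} for $\Omega G$.

For free loops we use one more published result. Lalonde and McDuff \cite[Theorem 1.16]{LM} prove that the action $G\times M\to M$ induces the zero map $H_j(G)\otimes H_*(M)\to H_{*+j}(M)$ for $j>0$. So for any $\phi\colon B\to G$, the map $\tilde\phi(b,x)=(b,\phi_b(x))$ is the identity on $H^*(B\times M)$.

View $\phi$ as a family of constant loops. Changing the trivialization over $D_\infty$ identifies $P_{\phi f}$ with $P_f$, and changing it over $D_0$ identifies $P_{f\phi}$ with $P_f$. These identifications preserve $m$ and $\mathcal C$. On the fiber over $0$ they are $\id$ and $\tilde\phi$ respectively. Hence
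\[
c^q(\phi f)=c^q(f),\qquad c^q(f\phi)=\tilde\phi^*c^q(f)=c^q(f).
\]
Given $f,g\colon B\to LG$, write $f=\phi f'$ and $g=g'\psi$, where $\phi_b=f_{b,0}$ and $\psi_b=g_{b,0}$. The families $f'$ and $g'$ are based, so
\[
c^q(fg)=c^q(\phi f'g'\psi)=c^q(f'g')=c^q(f')\cup c^q(g')=c^q(f)\cup c^q(g).
\]
This proves Theorem~\ref{axioms}, and Theorem~\ref{main} for $LG$. \qed

\end{document}
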